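\documentclass[12pt,leqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,hyperref}
\renewcommand\thesubsection{\thesection.\Alph{subsection}}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\GU}{\operatorname{GU}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\PSp}{\operatorname{PSp}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\IBr}{\operatorname{IBr}}
\newcommand{\Lin}{\operatorname{Lin}}
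\newcommand{\Alp}{\operatorname{Alp}}
\newcommand{\dz}{\operatorname{dz}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tG}{\tilde G}
\newcommand{\tR}{\tilde R}
\newcommand{\tN}{\tilde N}
\newcommand{\bG}{\mathbf G}
\newcommand{\tbG}{\tilde{\mathbf G}}
\newcommand{\bc}{\mathbf c}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fX}{\mathfrak X}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\tvarphi}{\tilde\varphi}
\newcommand{\tchi}{\tilde\chi}
\newcommand{\tpsi}{\tilde\psi}

\begin{document}

\title{Multiplicity-free models and the inductive Alperin weight condition
for type $\mathsf A$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Feng, Li and Zhang that the simple
groups $\PSL_n(q)$ and $\PSU_n(q)$ satisfy the inductive Alperin weight
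condition. It requires no classification of the radical subgroups or of the
weights of the special linear and unitary groups.
\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Let $\ell$ be a prime. Alperin's weight conjecture \cite{Al87} predicts that a
finite group $G$ has as many irreducible $\ell$-Brauer characters as conjugacy
classes of $\ell$-weights:
$$|\IBr(G)|=|\Alp(G)|.$$
For general linear and unitary groups in non-defining characteristic this is
due to Alperin--Fong \cite{AF90} and An \cite{An92,An93,An94}.

Navarro and Tiep \cite{NT11} reduced the conjecture to a statement on simple
groups, the \emph{inductive Alperin weight (AW) condition}, and checked it for
groups of Lie type in defining characteristic. Further cases include
alternating groups (Malle \cite{Ma14}) and blocks with cyclic defect groups
(Koshitani--Sp\"ath \cite{KS16}). A proof of the numerical conjecture for all
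finite groups has recently been announced \cite{Op26}. The inductive condition
also concerns automorphisms and cohomology classes, and we make no use of that
work. In type $\mathsf A$, after partial results in \cite{LZ18,LZ20,Fe19}, the
following theorem was obtained by Feng, C.~Li and Zhang \cite{FLZ21}.

\begin{mainthm}\label{main}
Let $S$ be a non-abelian simple group of the form $\PSL_n(q)$ or $\PSU_n(q)$.
Then the inductive (AW) condition holds for $S$ and every prime dividing $|S|$.
\end{mainthm}

The blockwise version was settled later in \cite{FLZ23}, and another
description of the local side at most good primes is given in \cite{FMZ25}.
The purpose of this paper is to give a much shorter proof of
Theorem~\ref{main}.

Write $G=\SL_n(\eta q)$ and $\tG=\GL_n(\eta q)$ with $\eta=\pm1$, where
$\eta=-1$ denotes the unitary groups. As in \cite{FLZ21}, we apply the criterion
of Brough and Sp\"ath \cite{BS22}. The difficulty is to find the stabilizers of
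the weights of $G$ and to extend the weight characters. In \cite{FLZ21} this is
done by writing down generators for normalizers of groups of symplectic type,
computing their determinants, and classifying first the radical subgroups and
then the weights of $G$. Many exceptions arise for $\ell\le3$. We replace all
of this by two arguments.

First, a weight of $G$ covered by a weight $(\tR,\tvarphi)$ of $\tG$ can be
studied inside $N_{\tG}(\tR)$, even when $\tR\cap G$ has a larger normalizer
(Lemma~\ref{descent}). In particular the $\ell$-part of the length of its
$\tG$-orbit is read off from $\det(\tR)$.

Second, the required properties of stabilizers and extensions amount to the
existence of a multiplicity-free module for $N_{\tG}(\tR)/\tR$ on which
automorphisms and linear characters act compatibly. We call such a module a
\emph{model}. Models pass to direct products, to wreath products and to the
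relevant cyclic extensions, so they can be built from the known structure of
$N_{\tG}(\tR)$. The same construction labels the weights of $\tG$
equivariantly. Apart from the list of subgroups quoted from
\cite{AF90,An92,An93,An94}, the argument is the same for all primes
$\ell\nmid q$ and both signs $\eta$.

We quote the weight subgroups of $\tG$, the general results of
\cite{NT11,BS22}, the results of \cite{CS17,KT09,De17} on ordinary and Brauer
characters of $G$, and the known cases with exceptional Schur multiplier. All
of these are also inputs to \cite{FLZ21}. We assume no result of \cite{FLZ21},
nor the equivariance results of \cite{LZ18,Fe19}.

Several ideas are borrowed. The use of multiplicity one to control stabilizers
and extensions is due to Cabanes and Sp\"ath \cite[\S4]{CS17}. The transfer to
twisted groups is taken from \cite[\S5]{CS17}, and was applied to weights in
\cite{LZ20,FLZ21}. Lemma~\ref{descent}(1) is implicit in \cite[\S2]{BS22}; see
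\cite{Fe25} for further Clifford theory of weights. Lemma~\ref{count} and
Proposition~\ref{global} are short steps of \cite{FLZ21}, which we prove again.

In \S\ref{sec:prelim} we fix notation and develop what is needed about
covering of weights. Models are introduced in \S\ref{sec:models} and
constructed for the weights of $\tG$ in \S\ref{sec:weights}. The bijection
required by the criterion is given in \S\ref{sec:bij}, and the local condition
in \S\ref{sec:local}. Theorem~\ref{main} is deduced in \S\ref{sec:main}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notation and preliminaries}\label{sec:prelim}

Brauer characters, blocks and weights refer to the prime $\ell$. For a finite
group $X$, let $\Lin(X)$ be its group of linear characters and $\dz(X)$ its set
of irreducible characters of defect zero. A \emph{weight} of $X$ is a pair
$(R,\varphi)$ with $R$ an $\ell$-subgroup and $\varphi\in\dz(N_X(R)/R)$.
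Stabilizers are denoted by subscripts, and characters of quotient groups are
identified with their inflations. For a finite abelian group $T$ we write
$T=T_\ell\times T_{\ell'}$. A character is said to extend to a possibly infinite
overgroup if a representation affording it extends.

\subsection{Covering of weights}

Let $K\unlhd M$ with $M/K$ an $\ell$-group. An $M$-invariant
$\varphi\in\dz(K)$ is covered by a unique block of $M$, whose defect groups are
complements to $K$. For a complement $P$, let $\dz_P(K)$ be the set of those
$\varphi$ for which $P$ is such a defect group. Since $N_M(P)=C_K(P)\times P$,
Brauer's first main theorem gives a natural bijection
$$\pi_P:\dz_P(K)\to\dz(C_K(P)),$$
the Dade--Glauberman--Nagao correspondence. We use the following special case
of \cite[Thm.~4.2]{NT11}; see also \cite[\S2]{BS22}.

\begin{thm}\label{DGN}
Suppose that $K$ and $M$ are normal in a finite group $X$, that $X/M$ is an
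$\ell'$-group, and that $\varphi\in\dz_P(K)$ is $X$-invariant. Then $\varphi$
has an $X$-invariant extension $\hat\varphi$ to $M$ such that
$$|\Irr(X\mid\hat\varphi)|=|\Irr(N_X(P)/P\mid\pi_P(\varphi))|.$$
\end{thm}

Now let $G\le\tG$ be normal subgroups of a finite group $A$, with $\tG/G$
cyclic. Given a weight $(\tR,\tvarphi)$ of $\tG$, put
$$R=\tR\cap G,\quad N=N_G(R),\quad N^*=N_G(\tR),\quad K=N/R,\quad P=\tR/R.$$
Then $N\tR/R=K\rtimes P$, and $C_K(P)=N^*/R$ is isomorphic to the normal
subgroup $N^*\tR/\tR$ of $N_{\tG}(\tR)/\tR$. Hence each
$\varphi^*\in\Irr(N^*\mid\tvarphi)$ lies in $\dz(C_K(P))$ and determines a
weight $(R,\varphi)$ of $G$ by $\pi_P(\varphi)=\varphi^*$. These are the weights
\emph{covered} by $(\tR,\tvarphi)$. They are conjugate under $\tG$, and every
weight of $G$ is covered by some weight of $\tG$ \cite[\S2]{BS22}. For
$\tpsi\in\IBr(\tG)$ lying over $\psi\in\IBr(G)$, and for $(\tR,\tvarphi)$
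covering $(R,\varphi)$, define
$$j(\tpsi)=|\tG:\tG_\psi|_\ell,\qquad
j(\tR,\tvarphi)=|\tG:G\tG_{R,\varphi}|_\ell .$$

\begin{lem}\label{descent}
With this notation, the following hold.
\begin{enumerate}[\rm(1)]
\item $j(\tR,\tvarphi)=|\tG:G\tR|_\ell$.
\item $A_{R,\varphi}=N A_{\tR,\varphi^*}$.
\item Let $G\le B\le A$ with $B/G$ abelian. If $\varphi^*$ extends to
$B_{\tR,\varphi^*}$, then $\varphi$ extends to $B_{R,\varphi}$.
\end{enumerate}
\end{lem}

\begin{proof}
As $\pi_P$ is natural, $A_{\tR,\varphi^*}$ is the normalizer of $\tR$ in
$A_{R,\varphi}$. The defect groups of the block of $KP$ covering $\varphi$ are
$K$-conjugate, so the Frattini argument gives
\begin{equation}\label{frattini}
Y=N\,N_Y(\tR)\quad\text{if $N\le Y\le A_{R,\varphi}$ and $Y$ normalizes $N\tR$.}
\end{equation}
This applies to $Y=\tG_{R,\varphi}$, because $\tR\le Y$ and $Y/N$ is cyclic.
Thus $Y/N\tR\cong\tG_{\tR,\varphi^*}/N^*\tR$. Clifford theory for a cyclic
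quotient gives
$$\tvarphi(1)=|N_{\tG}(\tR):\tG_{\tR,\varphi^*}|\,\varphi^*(1).$$
Since $\tvarphi$ and $\varphi^*$ have defect zero, $\tG_{\tR,\varphi^*}/N^*\tR$
is an $\ell'$-group. So $N\tR/N$ is the Sylow $\ell$-subgroup of the cyclic
group $\tG_{R,\varphi}/N$. This proves (1). It also shows that
$N\tR\unlhd A_{R,\varphi}$, and (2) follows from (\ref{frattini}).

For (3), it suffices by \cite[Cor.~11.31]{Is76} to extend $\varphi$ to $B_0$
whenever $B_0/N$ is a Sylow $r$-subgroup of $B_{R,\varphi}/N$. If $r=\ell$, use
Theorem~\ref{DGN} with $X=M=B_0/R$. If $r\ne\ell$, use it with $X=B_0\tR/R$ and
$M=KP$. Here $X/M\cong B_0/N\cong N_{B_0}(\tR)/N^*$ is abelian, and $\varphi^*$
extends to $N_X(P)/P\cong N_{B_0}(\tR)/R$. By Gallagher's theorem the latter
group has $|X/M|$ irreducible characters over $\varphi^*$. Hence $X$ has $|X/M|$
irreducible characters over the invariant character $\hat\varphi$, and so they
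are extensions of $\hat\varphi$.
\end{proof}

\subsection{A criterion for the inductive condition}

The inductive (AW) condition for $S$ and $\ell$ asks for a bijection between the
irreducible Brauer characters and the classes of weights of the universal
$\ell'$-covering group of $S$. It must commute with automorphisms, preserve
central characters, and give centrally isomorphic modular character triples;
see \cite[\S3]{NT11} and \cite[\S3]{BS22}. We need only the following criterion.

\begin{thm}[{\cite[Thm.~3.3]{BS22}}]\label{criterion}
Let $G$ be quasi-simple and $S=G/Z(G)$. Assume that $G\le\tG$ and
$G\unlhd\tG\rtimes D$, where $\tG/G$ is cyclic, $D$ is abelian,
$C_{\tG D}(G)=Z(\tG)$, and $\tG D$ induces all automorphisms of $G$. Suppose
the following.
\begin{enumerate}[\rm(i)]
\item There is a $\Lin(\tG/G)_{\ell'}\rtimes D$-equivariant bijection
$\IBr(\tG)\to\Alp(\tG)$ preserving $j$ and the underlying character of $Z(\tG)$.
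\item Each $\tG$-orbit in $\IBr(G)$ contains a $\psi$ such that
$(\tG D)_\psi=\tG_\psi D_\psi$ and $\psi$ extends to $GD_\psi$.
\item Each $\tG$-orbit of weights of $G$ contains an $(R,\varphi)$ such that
$(\tG D)_{R,\varphi}=\tG_{R,\varphi}(GD)_{R,\varphi}$ and $\varphi$ extends to
$(GD)_{R,\varphi}$.
\end{enumerate}
Then the inductive (AW) condition holds for the Brauer characters and weights
coming from $G$. In particular it holds for $S$ and $\ell$ if $G$ is the
universal covering group of $S$.
\end{thm}

In \cite{BS22} the group $G$ is the universal $\ell'$-covering group. The proof
there does not use that the covering is maximal, and $Z(G)_\ell$ can be factored
out of all the data. The further extendibility hypotheses in \cite{BS22} hold
because $\tG/G$ is cyclic. Our $j$ is the index in $\tG$ of the subgroup called
$\mathrm J_G$ there.

\subsection{Linear and unitary groups}

Let $q=p^f$ with $p\neq\ell$ a prime, and let $e$ be the order of $\eta q$
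modulo $\ell$. Put $\tbG_n=\GL_n(\overline{\mathbb F}_p)$ and
$\bG_n=\SL_n(\overline{\mathbb F}_p)$. Let $E$ be the \emph{free} abelian group
on two generators $F_p$ and $\tau$. It acts on each $\tbG_n$, with $F_p$ raising
the entries to the $p$-th power and $\tau$ taking the inverse transpose. With
$F=F_p^f\tau^{(1-\eta)/2}$ we have $\tG=\tbG_n^F$ and $G=\bG_n^F$. Let $D$ be the
group of automorphisms of $\tG$ induced by $E$ if $n\ge3$, and by
$\langle F_p\rangle$ if $n=2$; in the latter case we take $\eta=1$. If $G/Z(G)$ is
non-abelian simple, then $G,\tG,D$ satisfy the structural assumptions of
Theorem~\ref{criterion} by \cite[Thm.~2.5.1]{GLS98}.

Let $v\in\bG_n$ be a signed permutation matrix, so that $E$ fixes $v$. By Lang's
theorem $v=g^{-1}F(g)$ for some $g\in\bG_n$. Conjugation by $g$ in
$\tbG_n\rtimes E$ gives an isomorphism
$$\iota:\tbG_n^{vF}\rtimes E\to\tG\rtimes E.$$
It preserves determinants and scalars, and maps $\bG_n^{vF}\sigma$ onto
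$G\sigma$ for every $\sigma\in E$. So we may work in the \emph{twisted group}
$\tbG_n^{vF}$ in place of $\tG$.

If $E$ acts on a finite group $X$ and stabilizes a normal subgroup $X^1$, we
consider the following property of $\varphi\in\Irr(X^1)$:
\begin{equation}\tag{$*$}
(X\rtimes E)_\varphi=X_\varphi\rtimes E_\varphi,\quad\text{and $\varphi$ extends
to $X^1\rtimes E_\varphi$.}
\end{equation}

\begin{rem}\label{untwist}
Suppose that $(*)$ holds for $\varphi$, where $X$ and $X^1$ are the normalizers
in $\tbG_n^{vF}$ and $\bG_n^{vF}$ of an $E$-stable subgroup $U\le\tbG_n^{vF}$.
Keep the names $U$ and $\varphi$ for their images under $\iota$. Then
$$(\tG D)_{U,\varphi}=\tG_{U,\varphi}(GD)_{U,\varphi},\quad
\text{and $\varphi$ extends to $(GD)_{U,\varphi}$.}$$
Indeed, $\iota$ gives this with $D$ replaced by $E$, or by any subgroup of $E$.
The kernel $E_0$ of the map onto $D$ is central, so it acts by scalars in an
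extension of $\varphi$. As $E_0$ embeds in the abelian group
$(GE)_{U,\varphi}/N_G(U)$, we can multiply the extension by a linear character
of that group to make it trivial on $E_0$.
\end{rem}

\begin{thm}[Cabanes--Sp\"ath {\cite[Thm.~4.1]{CS17}}]\label{CS}
For all $n$, $q$ and $\eta$, every irreducible character of $\GL_n(\eta q)$ has a
constituent on $\SL_n(\eta q)$ which satisfies $(*)$.
\end{thm}

The case $n=1$ is trivial. In \cite{CS17} the graph automorphism is $v_0\tau$,
for a signed permutation matrix $v_0\in\bG_n$, and the unitary group is
$\tbG_n^{v_0F}$. This makes no difference, since here $(*)$ depends only on the
subgroups $\tG$ and $GE$ of $\tG E$ and is therefore preserved by $\iota$.

\medskip

Put $T_d=\GL_1((\eta q)^d)$. Let $\fX$ be the direct limit of the groups
$\Irr(T_d)$ with respect to the norm maps, so that $\fX^{F^d}=\Irr(T_d)$. Let
$\cF$ be the set of $F$-orbits on $\fX$, and $\cF'$ the set of orbits of
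elements of $\ell'$-order. For $\Gamma\in\cF$ set
$$d_\Gamma=|\Gamma|,\qquad e_\Gamma=e/\gcd(e,d_\Gamma),\qquad
\omega_\Gamma=\prod_{\xi\in\Gamma}\xi\in\Irr(T_1).$$
If $\xi\in\Gamma$ and $d_\Gamma\mid d$, then the character $\xi$ of $T_d$
restricts to $\omega_\Gamma^{d/d_\Gamma}$ on $T_1$. We identify $T_1$ with the
scalars in $\tG$, and $\Irr(T_1)$ with $\Lin(\tG/G)$ through the determinant.
Put $\Lambda_0=\Irr(T_1)_{\ell'}\rtimes E$.

The irreducible characters $\tchi_\mu$ of $\tG$ are labelled by the families of
partitions $\mu=(\mu_\Gamma)_{\Gamma\in\cF}$ with
$\sum d_\Gamma|\mu_\Gamma|=n$; see \cite[\S1]{FS82} and \cite[\S3]{De17}. This
labelling is $\Irr(T_1)\rtimes E$-equivariant, the central character of
$\tchi_\mu$ is $\prod\omega_\Gamma^{|\mu_\Gamma|}$, and
\begin{equation}\label{hook}
|\tG|_\ell/\tchi_\mu(1)_\ell=\prod_\Gamma\prod_h|T_{hd_\Gamma}|_\ell,
\end{equation}
where $h$ runs over the hook lengths of $\mu_\Gamma$. In particular $\tchi_\mu$
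has defect zero if and only if each $\mu_\Gamma$ is an $e_\Gamma$-core. Such a
$\mu$ is supported on $\cF'$, as $e_\Gamma=1$ for $\Gamma\notin\cF'$.

\begin{thm}[Kleshchev--Tiep \cite{KT09}, Denoncin \cite{De17}]\label{KTD}\
\begin{enumerate}[\rm(1)]
\item The set $\IBr(\tG)$ is labelled $\Lambda_0$-equivariantly by the families
$\mu$ supported on $\cF'$, with $\tpsi_\mu$ a constituent of the reduction of
$\tchi_\mu$. The number $j(\tpsi_\mu)$ is the largest power of $\ell$ dividing
$q-\eta$ and all parts of all the transposed partitions $\mu'_\Gamma$.
\item The group $G$ has an $\Aut(G)$-stable unitriangular basic set. Thus there
is an $\Aut(G)$-equivariant injection $\IBr(G)\to\Irr(G)$,
$\psi\mapsto\chi_\psi$, such that $\psi$ occurs exactly once in the reduction of
$\chi_\psi$.
\end{enumerate}
\end{thm}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Models for sets of characters}\label{sec:models}

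Let $L$ be a finite cyclic group on which $E$ acts, and put
$\Lambda=L\rtimes E$. By a \emph{$\Lambda$-group} we mean a finite group $X$ with
an action of $E$ and an $E$-equivariant homomorphism $L\to\Lin(X)$. We write
$\lambda(x)$ for the value at $x$ of the image of $\lambda\in L$, and $X^1$ for
the common kernel of these characters. Then $X/X^1$ is cyclic, $L$ maps onto
$\Irr(X/X^1)$, and $\Lambda$ acts on $\Irr(X)$.

\begin{defn}
A \emph{model} for a $\Lambda$-stable set $\cX\subseteq\Irr(X)$ is a
$\mathbb CX$-module $V$ affording $\sum_{\chi\in\cX}\chi$, together with a linear
action of $\Lambda$ on $V$ such that
\begin{enumerate}
\item[(M1)] $\sigma x=\sigma(x)\sigma$ and $x\lambda=\lambda(x)\,\lambda x$ as
operators on $V$, for all $x\in X$, $\sigma\in E$ and $\lambda\in L$;
\item[(M2)] every $\lambda\in L$ which is trivial on $X$ acts trivially on $V$.
\end{enumerate}
\end{defn}

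By (M1), an element $a\in\Lambda$ maps the component $V_\chi$ onto $V_{a\chi}$.
So $\cX$ has a model if and only if each of its $\Lambda$-orbits has one. The
tensor product of models for $\cX_1\subseteq\Irr(X_1)$ and
$\cX_2\subseteq\Irr(X_2)$, with the diagonal action of $\Lambda$, is a model for
$\cX_1\times\cX_2\subseteq\Irr(X_1\times X_2)$. A model can also be pulled back
along any $E$-equivariant homomorphism $L'\to L$ of cyclic groups.

\begin{lem}\label{model-star}
A $\Lambda$-stable set $\cX\subseteq\Irr(X)$ has a model if and only if every
$\chi\in\cX$ has a constituent $\varphi\in\Irr(X^1)$ which satisfies $(*)$.
\end{lem}

\begin{proof}
Let $V$ be a model. Its fixed space $V^L$ is a module for $X^1\rtimes E$. By
(M2), each character of $L$ occurring in $V$ has the form
$\lambda\mapsto\lambda(x)^{-1}$ with $x\in X$, and by (M1) its eigenspace is
$xV^L$. Hence $V=\Ind_{X^1}^XV^L$. By Frobenius reciprocity, exactly one
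constituent $\varphi$ of a given $\chi\in\cX$ occurs in $V^L$, and it occurs
once. The $\varphi$-component of $V^L$ affords an extension of $\varphi$ to
$X^1\rtimes E_\varphi$. If $x\sigma\in X\rtimes E$ fixes $\varphi$, then
$\sigma\varphi$ lies under $\chi$ and occurs in $V^L$. So both $\sigma$ and $x$
fix $\varphi$.

Conversely, let $\varphi\in\Irr(X^1\mid\chi)$ satisfy $(*)$. Induce an extension
of $\varphi$ from $X^1\rtimes E_\varphi$ to a module $W$ for $X^1\rtimes E$, and
induce $W$ to a module $V=\bigoplus_{x\in X/X^1}xW$ for $X\rtimes E$. Let
$\lambda\in L$ act on $xW$ by $\lambda(x)^{-1}$. Then (M1) and (M2) hold. Since
$X/X^1$ is cyclic, $\Ind_{X^1}^X\varphi$ is the sum of the $L$-orbit of $\chi$. By
$(*)$, distinct $E$-conjugates of $\varphi$ are not $X$-conjugate. Hence $V$
affords the sum of the $\Lambda$-orbit of $\chi$.
\end{proof}

\begin{lem}\label{cyclic}
Assume that $F$ centralizes $L$. Let $X=Y\langle v\rangle$ be a $\Lambda$-group,
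where $Y$ is normal and $E$-stable, $v\in X^1$ is fixed by $E$, and $vF$
centralizes $Y$. If $\cY\subseteq\Irr(Y)$ has a model, then so has
$\Irr(X\mid\cY)$. Moreover, each $\chi\in\Irr(X\mid\cY)$ has the same stabilizer
in $\Lambda$ as $\Res^X_Y\chi$.
\end{lem}

\begin{proof}
We may assume that $\cY$ is one $\Lambda$-orbit. Let $V$ be a model for it and
put $d=|X/Y|$. The operator $v^dF^d$ on $V$ commutes with $Y$ and $\Lambda$, so it
is a scalar by Schur's lemma. Choose a $d$-th root $c$ of this scalar and let $v$
act as $cF^{-1}$. This operator induces conjugation by $v$ on $Y$, its $d$-th
power is the action of $v^d\in Y$, and it commutes with $\Lambda$. So $V$ becomes
an $X$-module satisfying (M1) and (M2).

As $V$ is multiplicity-free on $Y$, each member of $\cY$ lies under exactly one
irreducible $X$-submodule of $V$. Therefore $V$ is a model for one
$\Lambda$-orbit in $\Irr(X\mid\cY)$, and restriction to $Y$ is injective on this
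orbit. Changing $c$ multiplies $V$ by an arbitrary linear character of the cyclic
group $X/Y$, so every orbit in $\Irr(X\mid\cY)$ arises in this way.
\end{proof}

In a wreath product of matrix groups of degree $k$, a transposition of two
blocks has determinant $\det(-I_k)$. The next lemma allows for this sign.

\begin{lem}\label{wreath}
Let $X$ be a $\Lambda$-group, and let $\epsilon\in Z(X)$ be fixed by $E$ with
$\epsilon^2=1$. Extend the $\Lambda$-group structure of $X^t$ to $X\wr\fS_t$ by
letting $E$ centralize $\fS_t$ and setting $\lambda(s)=\lambda(\epsilon)$ for
transpositions $s$. If $\dz(X)$ has a model, then so has $\dz(X\wr\fS_t)$.
Moreover, $\dz(X\wr\fS_t)$ is then labelled $\Lambda$-equivariantly by the maps
$$\kappa:\dz(X)\to\{\ell\text{-cores}\}\quad\text{with}\quad
\textstyle\sum_\chi|\kappa(\chi)|=t,$$
and the character with label $\kappa$ lies over a character of $X^t$ which has
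$|\kappa(\chi)|$ factors equal to $\chi$, for each $\chi$.
\end{lem}

\begin{proof}
Write a model for $\dz(X)$ as $V=V^0\oplus V^1$, where $\epsilon$ acts on $V^a$ by
$(-1)^a$. Put
$$c(0,0)=1,\quad c(1,1)=-1,\quad c(0,1)=\sqrt{-1},\quad c(1,0)=-\sqrt{-1},$$
so that $c(a,b)c(b,a)=1$ and $c(1-a,1-b)=-c(a,b)$. Let $s_i=(i,i+1)$ act on the
factors $i$ and $i+1$ of $V^{\otimes t}$ by
$$u\otimes u'\mapsto c(a,a')\,u'\otimes u\qquad(u\in V^a,\ u'\in V^{a'}).$$
Then $s_i^2=1$, and $s_i$ commutes with $s_{i'}$ if $|i-i'|>1$. Both
$s_is_{i+1}s_i$ and $s_{i+1}s_is_{i+1}$ reverse three factors, of degrees
$a,a',a''$ say, and multiply by $c(a,a')c(a,a'')c(a',a'')$. As $X$ preserves $V^0$
and $V^1$, we obtain an action of $X\wr\fS_t$ on $V^{\otimes t}$.

Let $\Lambda$ act diagonally on $V^{\otimes t}$. The elements of $E$, and the
$\lambda\in L$ with $\lambda(\epsilon)=1$, preserve $V^0$ and $V^1$ and hence
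commute with each $s_i$. If $\lambda(\epsilon)=-1$, then $\lambda$ interchanges
$V^0$ and $V^1$ and hence anticommutes with each $s_i$. So $V^{\otimes t}$
satisfies (M1) and (M2) for $X\wr\fS_t$.

Fix $\kappa$, and let $h$ run over the maps $\{1,\dots,t\}\to\dz(X)$ with
$|h^{-1}(\chi)|=|\kappa(\chi)|$ for all $\chi$. Put
$V_h=V_{h(1)}\otimes\dots\otimes V_{h(t)}$. Let $S_{\kappa,h}$ be the tensor
product, over the non-empty fibres $h^{-1}(\chi)$, of the Specht modules of shape
$\kappa(\chi)$ built from tableaux with entries in $h^{-1}(\chi)$. A permutation
$\pi$ carries $V_h$ to $V_{h\pi^{-1}}$ and $S_{\kappa,h}$ to $S_{\kappa,h\pi^{-1}}$.
Thus
$$W_\kappa=\bigoplus_hV_h\otimes S_{\kappa,h}$$
is a module for $X\wr\fS_t$, with $X^t$ acting on the first factors. Each $V_h$ is
irreducible for $X^t$ and is a module for its inertia group, and a Specht module
has defect zero exactly when its shape is an $\ell$-core. By the theorems of
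Clifford and Gallagher, the $W_\kappa$ therefore afford the members of
$\dz(X\wr\fS_t)$, each once.

The space $S_{\kappa,h}$ depends only on the fibres of $h$ and the shapes attached
to them. So $S_{a\kappa,ah}=S_{\kappa,h}$ for $a\in\Lambda$, where
$(a\kappa)(a\chi)=\kappa(\chi)$. The maps
$a\otimes\mathrm{id}:W_\kappa\to W_{a\kappa}$ make $\bigoplus_\kappa W_\kappa$ a
model, and show that the labelling is equivariant.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Weights for general linear and unitary groups}\label{sec:weights}

\subsection{Basic subgroups}

We recall the subgroups of Alperin--Fong and An, in twisted form. Fix integers
$\alpha,\gamma\ge0$, a positive integer $m$ prime to $\ell$, and a possibly empty
sequence $\bc=(c_1,\dots,c_r)$ of positive integers with sum $|\bc|$. Put
$$d=e\ell^\alpha,\qquad Q=(\eta q)^d,\qquad Z=(T_d)_\ell,\qquad
\delta=\gamma+|\bc|.$$
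Note that $d$ is the order of $\eta q$ modulo $|Z|$. Our convention for Kronecker
products is $A\otimes B=(b_{ij}A)$.

Let $\cE_1$ be generated by $\diag(1,\zeta,\dots,\zeta^{\ell-1})$, for a primitive
$\ell$-th root of unity $\zeta$, and by the permutation matrix of
$(1,2,\dots,\ell)$. Let $\cE_\gamma$ be its $\gamma$-th Kronecker power. Let
$A_\bc=A_{c_1}\wr\dots\wr A_{c_r}$, where $A_c$ is elementary abelian of order
$\ell^c$ and acts regularly. Define
$$P=(Z\cE_\gamma)\wr A_\bc\le\tbG_{\ell^\delta},\qquad w=I_{\ell^\delta},$$
with the following modification if $\ell=2$ and $Q\equiv3\pmod4$, in which case
$d=1$. Let $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, let
$y$ generate the Sylow $2$-subgroup of $T_2$, and let $y_0\in\langle y\rangle$ have
order $4$. Then $\mathsf S=\langle\diag(y,y^Q),J\rangle$ is semidihedral and
$\mathsf Q=\langle\diag(y_0,y_0^{-1}),J\rangle$ is quaternion. In the three cases
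below we take $w=\diag(J,\dots,J)$ and
\begin{equation}\label{modified}
P=\begin{cases}
\mathsf S\wr A_{(c_2,\dots,c_r)}&\text{if $\gamma=0$ and $c_1=1$,}\\
\mathsf Q\wr A_\bc&\text{if $\gamma=1$,}\\
(\mathsf S\otimes\cE_{\gamma-1})\wr A_\bc&\text{if $\gamma\ge2$.}
\end{cases}
\end{equation}

In every case $P$ is an absolutely irreducible $\ell$-subgroup of
$\tbG_{\ell^\delta}^{wF^d}\cong\GL_{\ell^\delta}(Q)$ with centre $Z$. Let $N_P$ be
its normalizer in that group. The generators show that
\begin{equation}\label{generators}
\text{$P$ is generated by diagonal and signed permutation matrices,}
\end{equation}
so that $P$ is $E$-stable. They also show that $\det(P)=Z^{\ell^\gamma}$, the group
of $\ell^\gamma$-th powers in $Z$.

Put $k=m\ell^\delta$ and $w'=I_m\otimes w$, and set
$$v=\begin{pmatrix}0&(-1)^{d-1}w'\\ I_{k(d-1)}&0\end{pmatrix},\qquad
\hbar(g)=\diag\bigl(g,F(g),\dots,F^{d-1}(g)\bigr),$$
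where $v=w'$ if $d=1$. Then $v$ is a signed permutation matrix of determinant
$1$, and $\hbar$ is an $E$-equivariant isomorphism from $\tbG_k^{w'F^d}$ onto the
block diagonal subgroup of $\tbG_{kd}^{vF}$. The \emph{basic subgroup} with
parameters $(m,\alpha,\gamma,\bc)$ is the $E$-stable group
$R=\hbar(I_m\otimes P)\le\tbG_{kd}^{vF}$. Since $\det\hbar(g)$ is the norm of
$\det g$, and $\ell\nmid m$, we have
\begin{equation}\label{det}
\det(R)=\bigl((T_1)_\ell\bigr)^{\ell^\gamma}.
\end{equation}

A \emph{standard subgroup} is a block diagonal product
$\tR=\{I_{n_0}\}\times\prod_iR_i^{t_i}$ of total degree $n$, where the $R_i$ are
basic subgroups with distinct parameters, listed in a fixed order. It lies in the
twisted group defined by the block sum of $I_{n_0}$ and the matrices $v$ of its
factors.

\begin{thm}[Alperin--Fong \cite{AF90}, An \cite{An92,An93,An94}]\label{AFA}\
\begin{enumerate}[\rm(1)]
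\item Every $\ell$-subgroup affording a weight of $\tG$ is conjugate to
$\iota(\tR)$ for exactly one standard subgroup $\tR$. The normalizer of a standard
subgroup in its twisted group is
$$\tN=\GL_{n_0}(\eta q)\times\prod_iN_i\wr\fS_{t_i},$$
where $N_i$ is the normalizer of $R_i$ in its own twisted group and $\fS_{t_i}$
consists of block permutation matrices.
\item We have $N_P/T_dP\cong\Sp_{2\gamma'}(\ell)\times\prod_{i=1}^r\GL_{c_i}(\ell)$,
where $\gamma'=\gamma-1$ in the last line of (\ref{modified}) and $\gamma'=\gamma$
otherwise. For odd $\ell$, the first factor is the image of the diagonally
embedded normalizer of $Z\cE_\gamma$, and the second is the image of the group of
block permutation matrices normalizing $A_\bc$.
\end{enumerate}
\end{thm}

The formula for $\tN$ does not require $\tR$ to be radical. Two non-trivial
isotypic components of $\overline{\mathbb F}_p^{\,n}$ belong to the same basic
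factor exactly when they have the same kernel in $\tR$, so $\tN$ permutes the
basic factors.

\subsection{Models for basic subgroups}

Let $R$ be the basic subgroup above and $N$ its normalizer in $\tbG_{kd}^{vF}$. Let
$M_P$ consist of the elements of $N_P$ whose determinant is an $\ell$-element, and
put $H=M_P/P$.

\begin{lem}\label{normalizer}
We have $H\cong N_P/T_dP$ and $N/R=Y\langle v\rangle$, where $Y$ is normal of index
$d$ and $(g,h)\mapsto\hbar(g\otimes h)$ induces an $E$-equivariant isomorphism
$$\GL_m(Q)/Z\times H\to Y.$$
\end{lem}

\begin{proof}
Let $z$ generate $Z$. Then $Z(R)$ is generated by $\hbar(zI_k)$, which has the $d$
distinct eigenvalues $F^i(z)$. Its $N$-conjugates are therefore the $d$ matrices
$\hbar(F^i(z)I_k)$, and $v$ permutes these cyclically. Its centralizer in $N$ is
block diagonal, and so is the image under $\hbar$ of the normalizer of
$I_m\otimes P$. As $P$ spans a full matrix algebra, the Skolem--Noether theorem and
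Lang's theorem for the scalars show that this normalizer is
$\GL_m(Q)\otimes N_P$. Finally $N_P=(T_d)_{\ell'}\times M_P$, because the
$\ell^\delta$-th power map is an automorphism of $(T_d)_{\ell'}$. The lemma follows.
\end{proof}

Let $\Irr(T_1)_{\ell'}\le L\le\Irr(T_1/\det(R))$ and $\Lambda=L\rtimes E$, so that
$\Lambda_0\le\Lambda$. The determinant makes $N/R$ a $\Lambda$-group, and hence also
both factors of $Y$.

\begin{lem}\label{H}
The set $\dz(H)$ consists of $(\ell-1)^r$ characters, each fixed by $\Lambda$, and
it has a model.
\end{lem}

\begin{proof}
Since $C_{M_P}(P)=Z$, the kernel of the action of $M_P$ on the Frattini quotient
$P/\Phi(P)$ is an $\ell$-group. It equals $P$, as $\mathrm O_\ell(H)=1$ by
Theorem~\ref{AFA}(2). So $H$ acts faithfully on $P/\Phi(P)$. An element of $E$ which
fixes the $\ell$-th roots of unity acts trivially on $P/\Phi(P)$ by
(\ref{generators}), and hence trivially on $H$. Thus the image $\bar E$ of $E$ in
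$\Aut(H)$ is cyclic of order dividing $\ell-1$. The image $\bar L$ of $L$ in
$\Lin(H)$ is a cyclic $\ell$-group, by the definition of $M_P$.

The only character of defect zero of $\Sp_{2\gamma'}(\ell)$ is the Steinberg
character, while $\GL_c(\ell)$ has $\ell-1$ of them. This gives the count. The group
$E$ fixes each $\rho\in\dz(H)$: this is clear for $\ell=2$, and for odd $\ell$ the
group $E$ stabilizes the first factor in Theorem~\ref{AFA}(2) and centralizes the
second. Also $\bar L$ fixes $\rho$, since $\rho$ vanishes on $\ell$-singular elements.

Let $\bar L\rtimes\bar E$ act on the algebra $\mathbb CH$, with $\lambda$ acting by
$h\mapsto\lambda(h)^{-1}h$. It stabilizes the matrix algebra belonging to $\rho$, and
so acts projectively on a module affording $\rho$. All Sylow subgroups of
$\bar L\rtimes\bar E$ are cyclic, so its Schur multiplier is trivial. The projective
action therefore lifts to a linear one, which gives a model for $\{\rho\}$.
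\end{proof}

\begin{prop}\label{basic}
The set $\dz(N/R)$ has a model. It is labelled $\Lambda_0$-equivariantly by the
triples $(\Gamma,i,\rho)$ with
$$\Gamma\in\cF',\quad e_\Gamma d_\Gamma=md,\quad 1\le i\le e_\Gamma,\quad
\rho\in\dz(H),$$
where $\Lambda_0$ acts on $\Gamma$ only. The character with label $(\Gamma,i,\rho)$
lies over the character $\omega_\Gamma^{e_\Gamma\ell^\delta}$ of the scalars $T_1$.
\end{prop}

\begin{proof}
By Theorem~\ref{CS} and Lemma~\ref{model-star}, the set $\Irr(\GL_m(Q))$ has a model
with respect to $\Irr(T_d)\rtimes E$. An element $\lambda\in L$ restricts to the
factor $\GL_m(Q)$ as $\lambda^{\ell^\delta}\circ\det$, where we view
$\Irr(T_1)\le\Irr(T_d)$ inside $\fX$. Pulling back along
$\lambda\mapsto\lambda^{\ell^\delta}$, we obtain a model for the $\Lambda$-stable subset
$\dz(\GL_m(Q)/Z)$. By Lemmas~\ref{normalizer} and~\ref{H} there is a model for
$\dz(Y)$. Lemma~\ref{cyclic} then gives one for the $\Lambda$-stable subset $\dz(N/R)$
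of $\Irr(N/R\mid\dz(Y))$.

Apply (\ref{hook}) to $\GL_m(Q)$. Every factor on the right is divisible by $|Z|>1$,
and $Z=(T_{md})_\ell$ since $\ell\nmid m$. So $\dz(\GL_m(Q)/Z)$ consists of the
characters whose label is the partition $(1)$ placed on a single $F^d$-orbit, of
length $m$, of $\ell'$-elements of $\fX$. For $\xi$ in such an orbit, let $\theta_\xi$
be the character attached to the orbit of $\xi^{\ell^\delta}$. The exponent is chosen
so that $a\theta_\xi=\theta_{a\xi}$ for all $a\in\Lambda_0$.

Let $\Gamma$ be the $F$-orbit of $\xi$. The condition on the length of the $F^d$-orbit
says that $\operatorname{lcm}(d,d_\Gamma)=md$. As $v$ acts like $F^{-1}$, the $N$-orbits
on $\dz(Y)$ correspond to the pairs $(\Gamma,\rho)$, and the stabilizer of
$\theta_\xi\times\rho$ in the cyclic group $(N/R)/Y$ has order $d/\gcd(d,d_\Gamma)$. The
characters of $N/R$ over $\theta_\xi\times\rho$ have defect zero exactly when this
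order is prime to $\ell$, that is, when $\ell^\alpha\mid d_\Gamma$. There are then
$e_\Gamma$ of them. The two conditions on $\Gamma$ together are equivalent to
$e_\Gamma d_\Gamma=md$.

We thus have a $\Lambda_0$-equivariant map from $\dz(N/R)$ onto the set of these pairs
$(\Gamma,\rho)$, with fibres of size $e_\Gamma$. By Lemma~\ref{cyclic} it preserves
stabilizers. So we can number the fibre over one pair in each orbit, and transport
the numbering by $\Lambda_0$. Finally, a scalar $z\in T_1$ equals
$\hbar(zI_m\otimes I_{\ell^\delta})$, so it acts by
$\xi^{\ell^\delta}(z)=\omega_\Gamma(z)^{e_\Gamma\ell^\delta}$, where $\xi$ is viewed in
$\Irr(T_{md})$.
\end{proof}

\subsection{Parametrization of the weights}

Let $\cC$ be the set of triples $b=(\gamma,\bc,u)$ with $\gamma\ge0$,
$\bc=(c_1,\dots,c_r)$ and $1\le u\le(\ell-1)^r$. Write $\gamma(b)=\gamma$ and
$\delta(b)=\gamma+|\bc|$. For $s\ge1$ and $k\ge0$, let $\cD_s(k)$ be the set of pairs
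$(\nu,\kappa)$, where $\nu$ is an $s$-core and
$\kappa:\{1,\dots,s\}\times\cC\to\{\ell\text{-cores}\}$ satisfies
$$|\nu|+s\sum_{i,b}\ell^{\delta(b)}|\kappa(i,b)|=k.$$
Let $\gamma(\kappa)$ be the least value of $\gamma(b)$ such that some $\kappa(i,b)$ is
non-empty, or $\infty$ if there is none.

\begin{thm}\label{weights}\
\begin{enumerate}[\rm(1)]
\item For every standard subgroup $\tR$, the set $\dz(\tN/\tR)$ has a model with
respect to $L=\Irr(T_1/\det(\tR))$.
\item The set $\Alp(\tG)$ is labelled $\Lambda_0$-equivariantly by the families
$$(\nu_\Gamma,\kappa_\Gamma)_{\Gamma\in\cF'},\qquad
(\nu_\Gamma,\kappa_\Gamma)\in\cD_{e_\Gamma}(n_\Gamma),\qquad
\textstyle\sum_\Gamma d_\Gamma n_\Gamma=n,$$
where $\Lambda_0$ acts by permuting the indices $\Gamma$.
\item The weight with this label lies over $\prod_\Gamma\omega_\Gamma^{n_\Gamma}$. Its
invariant $j$ is the largest power $\ell^a$ dividing $q-\eta$ such that
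$a\le\gamma(\kappa_\Gamma)$ for all $\Gamma$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem~\ref{AFA},
$$\tN/\tR=\GL_{n_0}(\eta q)\times\prod_i(N_i/R_i)\wr\fS_{t_i}.$$
The defect zero characters of the first factor have a model by Theorem~\ref{CS} and
Lemma~\ref{model-star}. Those of the other factors have models by
Proposition~\ref{basic} and Lemma~\ref{wreath}, with $\epsilon$ the image of $-I$. The
tensor product of these models proves (1).

Since $\tR$ is $E$-stable, $\iota$ identifies $\Alp(\tG)$, as a $\Lambda_0$-set, with the
disjoint union of the sets $\dz(\tN/\tR)$. Each $\Gamma\in\cF'$ determines $m$ and
$\alpha$ by $e_\Gamma d_\Gamma=me\ell^\alpha$ and $\ell\nmid m$. Number each set $\dz(H)$.
By Proposition~\ref{basic}, the weight characters of all the basic subgroups are then
labelled by the triples $(\Gamma,i,b)$ with $\Gamma\in\cF'$, $1\le i\le e_\Gamma$ and
$b\in\cC$. The corresponding basic subgroup has degree
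$d_\Gamma e_\Gamma\ell^{\delta(b)}$. A defect zero character of the first factor gives the
cores $\nu_\Gamma$, and Lemma~\ref{wreath} gives the maps $\kappa_\Gamma$. This proves (2).

The central character is the product of those of the factors. The value of $j$
follows from Lemma~\ref{descent}(1) and (\ref{det}).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An equivariant bijection}\label{sec:bij}

The first assertion of the next lemma goes back to \cite[(1A)]{AF90}, and the second
to \cite[\S6]{FLZ21}.

\begin{lem}\label{count}
There is a bijection $\mu\mapsto(\nu,\kappa)$ from the partitions of $k$ to $\cD_s(k)$.
For $s=1$ it can be chosen so that, for every $a\ge0$, all parts of $\mu'$ are
divisible by $\ell^a$ if and only if $\gamma(\kappa)\ge a$.
\end{lem}

\begin{proof}
Let $\mathsf p(x)$ and $\mathsf c_s(x)$ be the generating functions of partitions and of
$s$-cores. The decomposition into core and quotient gives
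$\mathsf p(x)=\mathsf c_s(x)\mathsf p(x^s)^s$. By iteration,
$\mathsf p(x)=\prod_{\delta\ge0}\mathsf c_\ell(x^{\ell^\delta})^{\ell^\delta}$.

The sum of $(\ell-1)^r$ over the sequences $\bc$ with $|\bc|=i\ge1$ is
$(\ell-1)\ell^{i-1}$. So for $\delta\ge a$ there are $\ell^{\delta-a}$ elements $b\in\cC$
with $\delta(b)=\delta$ and $\gamma(b)\ge a$. The pairs $(\nu,\kappa)$ with
$\gamma(\kappa)\ge a$ therefore have generating function
$$\mathsf c_s(x)\prod_{\delta\ge a}\mathsf c_\ell(x^{s\ell^\delta})^{s\ell^{\delta-a}}
=\mathsf c_s(x)\,\mathsf p(x^{s\ell^a})^s.$$
For $a=0$ this is $\mathsf p(x)$. For $s=1$ it is $\mathsf p(x^{\ell^a})$, which counts the
partitions $\mu$ such that $\ell^a$ divides all parts of $\mu'$. As $a$ increases we
obtain two descending chains of finite sets with the same cardinalities, and we choose
a bijection matching them.
\end{proof}

\begin{thm}\label{bijection}
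Condition {\rm(i)} of Theorem~\ref{criterion} holds.
\end{thm}

\begin{proof}
Fix a bijection as in Lemma~\ref{count} for each pair $(s,k)$. Send $\tpsi_\mu$ to the
class of weights whose label is obtained by applying these bijections to each
$\mu_\Gamma$, with $s=e_\Gamma$. Since $d_\Gamma$ and $e_\Gamma$ are constant on
$\Lambda_0$-orbits, this is a $\Lambda_0$-equivariant bijection by
Theorems~\ref{KTD}(1) and~\ref{weights}(2). It preserves central characters, because
$n_\Gamma=|\mu_\Gamma|$. If $\ell\nmid q-\eta$, then $j=1$ on both sides. Otherwise every
$e_\Gamma$ is $1$, and $j$ is preserved by Theorem~\ref{KTD}(1),
Theorem~\ref{weights}(3) and Lemma~\ref{count}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Stabilizers and extensions of weight characters}\label{sec:local}

\begin{thm}\label{local}
Condition {\rm(iii)} of Theorem~\ref{criterion} holds.
\end{thm}

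\begin{proof}
Given a $\tG$-orbit of weights of $G$, choose a weight of $\tG$ covering one of its
members. After conjugation, it is the image under $\iota$ of a weight $(\tR,\tvarphi)$
with $\tR$ standard. For $L=\Irr(T_1/\det(\tR))$ we have
$$(\tN/\tR)^1=N^*\tR/\tR,\qquad\text{where } N^*=\tN\cap\bG_n.$$
By Theorem~\ref{weights}(1) and Lemma~\ref{model-star}, some
$\varphi^*\in\Irr(N^*\mid\tvarphi)$ satisfies $(*)$ with respect to $N^*\unlhd\tN$. Apply
$\iota$ and keep the same names. Remark~\ref{untwist} shows that
$$(\tG D)_{\tR,\varphi^*}=\tG_{\tR,\varphi^*}(GD)_{\tR,\varphi^*}$$
and that $\varphi^*$ extends to $(GD)_{\tR,\varphi^*}$. The weight $(R,\varphi)$ of $G$
determined by $\varphi^*$ lies in the given orbit. It has the two required properties by
parts (2) and (3) of Lemma~\ref{descent}, with $A=\tG\rtimes D$ and $B=G\rtimes D$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
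\section{Proof of the main theorem}\label{sec:main}

The remaining steps follow \cite[\S8]{FLZ21}.

\begin{prop}\label{global}
Condition {\rm(ii)} of Theorem~\ref{criterion} holds.
\end{prop}

\begin{proof}
Let $\psi\in\IBr(G)$. By Theorem~\ref{KTD}(2), $\psi$ and $\chi_\psi$ have the same
stabilizer in $\tG D$. By Theorem~\ref{CS} and Remark~\ref{untwist} with $U=1$, we may
replace $\psi$ by a $\tG$-conjugate so that this stabilizer is $\tG_\psi D_\psi$ and
$\chi_\psi$ has an extension $\hat\chi$ to $GD_\psi$. Some irreducible constituent of the
reduction of $\hat\chi$ lies over $\psi$. Its restriction to $G$ is a multiple of $\psi$
contained in the reduction of $\chi_\psi$, and so equals $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The defining characteristic is covered by \cite[Thm.~C]{NT11}, so let $\ell\neq p$. By
Theorem~\ref{bijection}, Proposition~\ref{global} and Theorem~\ref{local}, the hypotheses
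of Theorem~\ref{criterion} hold for $G=\SL_n(\eta q)$. This proves the theorem whenever
$G$ is the universal covering group of $S$.

Eight groups remain, by \cite[Table~6.1.3]{GLS98}. The group $\PSL_3(2)\cong\PSL_2(7)$
has just been treated. The groups $\PSL_2(4)$, $\PSL_2(9)$ and $\PSL_4(2)$ are
alternating, and satisfy the condition by \cite[Thm.~1.1]{Ma14}. For
$\PSU_4(2)\cong\PSp_4(3)$, $\PSL_3(4)$, $\PSU_4(3)$ and $\PSU_6(2)$, the Sylow subgroups
at primes $\ell\ge5$ are cyclic, so the condition holds at those primes by \cite{KS16}.
After removing the defining characteristics we are left with the pairs
$$(S,\ell)=(\PSL_3(4),3),\quad(\PSU_4(3),2),\quad(\PSU_6(2),3).$$
Du has verified the condition for the first pair in \cite{Du21}. For the other two, he
has verified it in \cite{Du20} for the Brauer characters and weights of the universal
covering group that do not come from $\SU_4(3)$ or $\SU_6(2)$. Those that do come from
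these groups are covered by the first paragraph.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
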